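\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\Hilb}{\mathsf{Hilb}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\vir}{\mathrm{vir}}

\begin{document}

\title[Extremal invariants without wall-crossing]
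{Extremal Gromov--Witten theory of $\Hilb_n(S)$\\ without wall-crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nesterov and Tseng proved that the extremal Gromov--Witten classes of Hilbert schemes of points on a surface are universal, and found a closed formula in genus 1. We give short proofs of both results. Universality follows because these classes are \'etale local on the surface. The genus 1 formula is then read off from three surfaces. The case of the affine plane, previously an input, is proved along the way.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Throughout, $S$ is a smooth quasi-projective surface over $\BC$ with an action of a torus $A$, possibly trivial, whose fixed locus is projective. Its cohomology is taken $A$-equivariantly, and integrals are defined by localization. All cohomology and Chow groups have rational coefficients. The plane $\BC^2$ carries the standard action of a 2-torus, with tangent weights $t_1,t_2$.

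On the Hilbert scheme $\Hilb_n(S)$ of $n$ points, let $D=c_1(\cO^{[n]})$. Write the trace of quantum multiplication by $D$ on $\Hilb_n(\BC^2)$ as\footnote{We remove the factor $t_1+t_2$ as in \cite{ILPT}. This is also the normalization of $T$ used in the calculation of \cite[Section 3]{NT}.} $(t_1+t_2)\sum_d\mathrm{Tr}_{n,d}\,q^d$, and set
\[
P(Q)=\prod_{i\geq1}\frac{1}{1-Q^i},\qquad T(Q,q)=\sum_{n,d\geq0}\mathrm{Tr}_{n,d}\,q^dQ^n.
\]
Our aim is a simple proof of the following result.

\begin{thm}[Nesterov--Tseng {\cite[Theorem 1]{NT}}]\label{genus1}
The series of extremal genus $1$ invariants
\[
F(Q,q)=\sum_{n,d\geq0}\langle D\rangle_{1,d}^{\Hilb_n(S)}q^dQ^n
\]
is given by
\[
F=-\frac1{24}\,P^{\int_Sc_2(S)-1}\,T\cdot\Big(\int_Sc_1(S)^2+\int_Sc_1(S)c_2(S)\cdot\int_Sc_1(S)\cdot\log P\Big).
\]
\end{thm}

\begin{cor}
If $A$ is trivial, then $F=-\frac1{24}\,P^{\int_Sc_2(S)-1}\,T\cdot\int_Sc_1(S)^2$.
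\end{cor}

The proof in \cite{NT} has three inputs: a wall-crossing formula between Hilbert schemes and Fulton--MacPherson spaces \cite{N1}, a dilaton equation on the latter \cite{N2}, and the case $S=\BC^2$ of the theorem \cite{ILPT}. We use none of them.

In Section~\ref{sec:univ} we show that any \'etale local cycle on powers of surfaces is a polynomial in diagonals and Chern classes. This gives the universality statement \cite[Corollary 6]{NT} in all genera, together with an exponential formula that expresses the theory of $S$ through that of $\BC^2$ (Theorem~\ref{univ}). In Section~\ref{sec:g1} we find the exponent in genus 1. The 1-forms on a curve of genus 2 show that it is divisible by $c_2-\lambda c_1$, where $\lambda$ is the Hodge class. The quotient has three coefficients. One vanishes because the invariants of a K3 surface do, and the other two are given by traces.

\subsection{Classical intersection numbers}
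Ellingsrud, G\"ottsche and Lehn \cite{EGL} proved that tautological integrals on $\Hilb_n(S)$ are polynomials in characteristic numbers. We borrow their use of disjoint unions to pass from universality to an exponential formula.

Voisin \cite{V1,V2} proposed to derive such results from two axioms for a cycle on the powers of a smooth family: compatibility with base change and with open immersions. She conjectured that every such cycle is a polynomial in diagonals and Chern classes, and proved this for the first power by comparison with a universal complete intersection in a Grassmannian. Proposition~\ref{local} is a version of her conjecture under a stronger hypothesis, with \'etale maps in place of open immersions, and it follows her strategy. The stronger hypothesis lets us reduce to affine families by Jouanolou's device \cite{J}. The stratification in the proof is also familiar from work on the Franchetta property \cite{FLV}.

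\subsection{Extremal Gromov--Witten theory}
A stable map to $\Hilb_n(S)$ is \emph{extremal} if it is contracted by the Hilbert--Chow morphism $\rho\colon\Hilb_n(S)\to\Sym_n(S)$. Its degree $d$ is measured against $D$. For connected $S$ this says that its class is $d$ times the primitive contracted class, but we also allow $S$ to be disconnected. As $D$ is $\rho$-ample, the moduli space $\Mbar_{g,k}(\Hilb_n(S),d)$ of such maps is proper over $\Sym_n(S)$. For $2g-2+k>0$, let
\[
\GW(v_1,\dots,v_k)_{g,d}^{\Hilb_n(S)}
\]
be the localized pushforward of $\prod_j\ev_j^*v_j\cap[\Mbar_{g,k}(\Hilb_n(S),d)]^\vir$ to $\Mbar_{g,k}$. The invariant $\langle D\rangle_{1,d}$ is the integral of $\GW(D)_{1,d}$ over $\Mbar_{1,1}$. If $\BE$ is the Hodge bundle and $\lambda=c_1(\BE)$, then
\[
H^*(\Mbar_{1,1})=\BQ[\lambda]/(\lambda^2),\qquad \int_{\Mbar_{1,1}}\lambda=\frac1{24}.
\]

From Gromov--Witten theory we need only the following general facts, in their usual equivariant form.
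\begin{enumerate}
\item[(G1)] Virtual classes of stable maps to the fibers of a smooth family commute with \'etale pullback and with change of the smooth base \cite{BF,B1}.
\item[(G2)] The Gromov--Witten classes of a product, with product insertions, are the cup products on $\Mbar_{g,k}$ of those of the factors \cite{B2}.
\item[(G3)] Modulo $\lambda$, the series $\sum_d\GW(v)_{1,d}\,q^d$ is the (super)trace of quantum multiplication by $v$. The virtual class of $\Mbar_{1,1}(X,0)$ is the Euler class of $T_X\otimes\BE^\vee$. These are the genus reduction and degree zero axioms \cite{B1}.
\item[(G4)] If the obstruction sheaf has an invariant homomorphism to $\cO$ (a \emph{cosection}), then the virtual class is pushed forward from the locus where it is not surjective \cite{KL,CKL}. In particular, the virtual classes of a projective holomorphic symplectic variety without torus action vanish in nonzero degree.
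\end{enumerate}

\subsection{Previous work}
\subsubsection{Quasi-projective case}
Okounkov and Pandharipande \cite{OP} computed quantum multiplication by $D$ on $\Hilb_n(\BC^2)$. Their formula makes $T$ explicit, but our proof does not need it. For $S=\BC^2$, Theorem~\ref{genus1} reads
\[
F=-\frac1{24}\,\frac{(t_1+t_2)^2}{t_1t_2}\,(1+\log P)\,T.
\]
This is due to Iribar L\'opez, Pandharipande and Tseng \cite[Theorem 1]{ILPT}. They pass through the correspondence of \cite{PT} to Hodge integrals for families of elliptic curves, and evaluate these using, among other things, the vanishing for stable maps to a K3 surface. In degree $0$, the factor $c_2-\lambda c_1$ is already visible in the formulas of Carlsson and Okounkov \cite{CO}.

\subsubsection{Projective case}
For simply connected surfaces, genus 0 was treated in \cite{LL,LQ}. Genus 1 was treated for $n=2$ in \cite{HLQ} and for $n=3$ in \cite{HQ}, where the shape of the general answer was conjectured. Cosections coming from 2-forms play a central role in this line of work. General surfaces were reached in \cite{N1,NT} by the wall-crossing formula, which we neither use nor reprove.

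\section{Universality of the extremal classes}\label{sec:univ}

We fix $g$ and $k$, and abbreviate $\Mbar=\Mbar_{g,k}$.

\subsection{Local classes}
A \emph{family} is a smooth morphism $\cS\to B$ of relative dimension 2 between smooth quasi-projective schemes. It need not be proper, and neither scheme need be connected. We write $\cS^m$ for the fiber power over $B$. For an \'etale map $u\colon\cS'\to\cS$ of families over $B$, let
\[
U_u=\{(x_1,\dots,x_m)\in\cS'^m : u(x_i)=u(x_j)\Rightarrow x_i=x_j\}.
\]
This set is open, since the diagonal is open in $\cS'\times_\cS\cS'$.

\begin{defn}
A \emph{local class} assigns to each family a class $z(\cS)$ on $\cS^m\times\Mbar$, of a fixed degree, such that
\begin{enumerate}
\item[(a)] $z$ commutes with every base change $B'\to B$ of families;
\item[(b)] for $u\colon\cS'\to\cS$ \'etale over $B$, the classes $z(\cS')$ and $(u^m)^*z(\cS)$ agree on $U_u\times\Mbar$.
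\end{enumerate}
It may take values in Chow groups or in cohomology.
\end{defn}

A set partition $\pi$ of $\{1,\dots,m\}$ defines a diagonal $\Delta_\pi\colon\cS^\pi\to\cS^m$, where $\cS^\pi$ has one factor for each block. A \emph{tautological expression} is a formal sum
\[
w=\sum_\pi\Delta_{\pi*}w_\pi,
\]
where $w_\pi$ is a polynomial, with coefficients in $H^*(\Mbar)$, in the Chern classes of $T_{\cS/B}$ on the factors of $\cS^\pi$. Each homogeneous tautological expression defines a local class in cohomology.

\begin{prop}\label{local}
For every Chow-valued local class $z$ there is a tautological expression $w$ such that $z(\cS)=w(\cS)$ in cohomology for all families $\cS$.
\end{prop}

\begin{proof}
Say that $\cS'$ \emph{controls} $\cS$ if every cohomological local class that vanishes on $\cS'$ vanishes on $\cS$. We construct model families on which all cycles are tautological, and show that every family is controlled by a model.

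\medskip
\noindent\emph{Step 1: the models.}
Let $G$ be the affine variety of idempotent $N\times N$ matrices $e$ of rank 2. The map $e\mapsto\operatorname{im}e$ makes it an affine bundle over the Grassmannian $\mathrm{Gr}(2,N)$. On $Y=G\times\BC^N$ we have
\[
T_Y=W\oplus R,\qquad\text{where } W=T_G\oplus\ker e,\quad R=\operatorname{im}e.
\]
Let $V\subset H^0(Y,W)$ be a finite-dimensional subspace that surjects onto $\bigoplus_iW_{y_i}$ for any $m$ or fewer distinct points $y_i$. Since $Y$ is affine, every sufficiently large $V$ has this property. The model family is
\[
\cU=\{(s,y)\in V\times Y : s(y)=0,\ d_ys\colon T_yY\to W_y\text{ is onto}\}\longrightarrow V.
\]
Its relative tangent bundle is $\ker ds$, which has the same Chern classes as $R$.

Stratify $\cU^m$ according to which points coincide. The stratum indexed by $\pi$ is the open set $\cU^\pi_\circ\subset\cU^\pi$ of distinct points. By the choice of $V$, it is open in a vector bundle over an open subset of $Y^\pi$. Hence the pullback
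\[
\CH^*(\mathrm{Gr}(2,N)^\pi\times\Mbar)\longrightarrow\CH^*(\cU^\pi_\circ\times\Mbar)
\]
is surjective, and the target is generated over $\CH^*(\Mbar)$ by the Chern classes of $T_{\cU/V}$ on the factors. These classes extend to $\cU^\pi$. By excision and induction on the number of distinct points, every cycle class on $\cU^m\times\Mbar$ is the value of a tautological expression.

\medskip
\noindent\emph{Step 2: if $\cS$ and $B$ are affine, then a model controls $\cS$.}
Choose a closed embedding $\cS\subset\BC^N$. The subbundle $T_{\cS/B}\subset\cO_\cS^N$ is a direct summand, so it is the image of an idempotent $e\colon\cS\to G$. We obtain a closed embedding $\cS\subset B\times Y$, with ideal $I$. The composite $T_{\cS/B}\to T_Y|_\cS\to R|_\cS$ is an isomorphism, so the normal bundle $T_Y|_\cS/T_{\cS/B}$ is isomorphic to $W|_\cS$.

Since $B\times Y$ is affine, the resulting surjection $W^\vee\to I/I^2$ lifts to a map $W^\vee\to I$. This is a section $s$ of $W$ on $B\times Y$, and by Nakayama's lemma it cuts out $\cS$ in a neighborhood of $\cS$. For large $V$, we may regard $s$ as a morphism $B\to V$. Then $\cS$ is open in $B\times_V\cU$, so $\cU$ controls $\cS$ by (a) and (b).

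\medskip
\noindent\emph{Step 3: an affine family controls any given $\cS$.}
By \cite[Lemme 1.5]{J}, every quasi-projective scheme carries a torsor under a vector bundle whose total space is affine. Let $b\colon B'\to\cS^m$ be such a torsor. The family $\cS_1=\cS\times_BB'$ over $B'$ has $m$ tautological sections $x=(x_1,\dots,x_m)$. Their union $\Sigma\subset\cS_1$ is closed, and it is affine because it is finite over $B'$.

We construct an affine \'etale neighborhood of $\Sigma$. Take an affine torsor $J\to\cS_1$ under a vector bundle $L$. As $\Sigma$ is affine, $J|_\Sigma\cong L|_\Sigma$, so the pullback of $L$ has a tautological section on $J|_\Sigma$. Extend it to the affine scheme $J$, and let $\cS'\subset J$ be its zero scheme. Then $u\colon\cS'\to\cS_1$ is an isomorphism over $\Sigma$, and it is \'etale along $u^{-1}(\Sigma)$ by the Jacobian criterion. Invert a function on $\cS'$ that is $1$ on $u^{-1}(\Sigma)$ and $0$ on the closed set where $u$ is not \'etale. Now $u$ is \'etale and $\cS'\to B'$ is an affine family.

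The sections lift through $u^{-1}(\Sigma)\cong\Sigma$ to a map $x'\colon B'\to U_u$. For any local class $\zeta$, (a) and (b) give
\[
b^*\zeta(\cS)=x^*\zeta(\cS_1)=x'^*\zeta(\cS').
\]
Since $b$ is a homotopy equivalence, $\cS'$ controls $\cS$.

\medskip
\noindent\emph{Step 4: conclusion.}
Given $\cS$, choose a model $\cU$ that controls it. By Step 1 there is an expression $w$ such that $z-w$ vanishes on $\cU$, and hence on $\cS$. So the expressions that agree with $z$ on $\cS$ form a nonempty affine subspace of the finite-dimensional space of expressions of the given degree. This collection of subspaces is closed under finite intersections, by taking disjoint unions of families. One of minimal dimension is therefore contained in all the others.
\end{proof}

\subsection{Locality of Gromov--Witten classes}
For a family $\cS\to B$, the relative Hilbert scheme $\cH=\Hilb_n(\cS/B)$ is smooth over $B$. For a partition $\mu=(\mu_1,\dots,\mu_\ell)$ of $n$, let $\Gamma_\mu\subset\cH\times_B\cS^\ell$ be the reduced closure of
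\[
\Big\{(\xi,x_1,\dots,x_\ell) : \text{the $x_i$ are distinct and }\rho(\xi)=\sum_i\mu_ix_i\Big\}.
\]
It has pure relative dimension $n+\ell$ by \cite{Br}, and it is proper over both $\cH$ and $\cS^\ell$. For a single surface, this correspondence defines the Nakajima--Grojnowski classes \cite{Nak,Gr}, which we normalize as
\[
\mu(\gamma_1,\dots,\gamma_\ell)=\Gamma_{\mu*}(\gamma_1\boxtimes\dots\boxtimes\gamma_\ell)\in H_A^*(\Hilb_n(S)).
\]

Assume $n,k\geq1$. Fix $d$ and partitions $\mu^1,\dots,\mu^k$ of $n$, with $m$ parts in total. Let $\M$ be the space of extremal stable maps of type $(g,k,d)$ to the fibers of $\cH\to B$, and put
\[
\Gamma=\Gamma_{\mu^1}\times_B\dots\times_B\Gamma_{\mu^k}\subset\cH^k\times_B\cS^m.
\]
Since $\cH^k$ is smooth, there is a refined product $[\M]^\vir\cdot[\Gamma]$ on $\M\times_{\cH^k}\Gamma$. This fiber product is proper over $\cS^m\times\Mbar$. Denote the pushforward of the refined product by
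\[
z(\cS)\in\CH^*(\cS^m\times\Mbar).
\]

\begin{lem}\label{GWlocal}
The class $z$ is local.
\end{lem}

\begin{proof}
Let $u\colon\cS'\to\cS$ be \'etale, and let $O\subset\Sym_n(\cS'/B)$ be the open set of cycles on whose support $u$ is injective. Such a support has an analytic neighborhood that $u$ maps isomorphically onto its image. Hence $O\to\Sym_n(\cS/B)$ is \'etale, and $\xi\mapsto u(\xi)$ identifies $\cH'|_O$ with the pullback of $\cH$. Extremal maps land in fibers of $\rho$, so $\M'|_O$ and its obstruction theory are likewise pulled back from $\M$.

A point of $U_u$ determines $k$ cycles on $\cS'$, with multiplicities $\mu^1,\dots,\mu^k$. They coincide if and only if their images in $\cS$ do, because $u$ is injective on the union of their supports. Thus the part of $\M'\times_{\cH'^k}\Gamma'$ over $U_u$ is the pullback of $\M\times_{\cH^k}\Gamma$ along $U_u\to\cS^m$. Virtual classes, refined products and proper pushforwards commute with \'etale pullback. This proves (b).

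Any finite subset of a fiber of $\cS$ has a neighborhood with an \'etale map to $B\times\BC^2$ that is injective on the subset. So $\Gamma_\mu$ is locally \'etale over $B\times\Gamma_\mu(\BC^2)$. It follows that $\Gamma$ is flat over $B$ and commutes with base change. By (G1) the virtual class also commutes with base change, and (a) follows.
\end{proof}

\subsection{The exponential formula}
Adjoin formal parameters to $H_A^*(S)$, allowing odd parameters to accompany odd classes. For a sequence $\gamma=(\gamma_1,\gamma_2,\dots)$ of even elements without constant term in the parameters, almost all zero, put
\[
v_n(\gamma)=\sum_{|\mu|=n}\frac{\mu(\gamma_{\mu_1},\dots,\gamma_{\mu_\ell})}{|\mathrm{Aut}\,\mu|}.
\]
Given $k$ such sequences $\gamma^1,\dots,\gamma^k$, define
\[
Z_S(\gamma)=\sum_{n,d\geq0}q^d\,\GW\big(v_n(\gamma^1),\dots,v_n(\gamma^k)\big)_{g,d}^{\Hilb_n(S)}=1+\cdots.
\]
Every Gromov--Witten class with Nakajima--Grojnowski insertions is a coefficient of such a series. For $\BC^2$, we may take the $\gamma^j_i$ to be independent variables $x^j_i$.

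\begin{thm}\label{univ}
\leavevmode
\begin{enumerate}
\item[(i)] Fix $g$, $d$ and partitions $\mu^1,\dots,\mu^k$ of $n$, and weight their parts by classes $\gamma_1,\dots,\gamma_m\in H_A^*(S)$. With the usual signs for odd classes, the corresponding Gromov--Witten class is a polynomial in the numbers
\[
\int_Sc_1(S)^ac_2(S)^b\prod_{i\in I}\gamma_i,\qquad I\subseteq\{1,\dots,m\}.
\]
The polynomial has coefficients in $H^*(\Mbar)$ and is independent of $S$ and $A$.
\item[(ii)] For $k\geq1$, there is a series $\Phi\in H^*(\Mbar)[c_1,c_2][\![q,x]\!]$ such that, for all $S$,
\[
\log Z_S(\gamma)=\int_S\Phi\big(c_1(S),c_2(S);\gamma\big).
\]
It is determined by $\Phi(t_1+t_2,t_1t_2;x)=t_1t_2\log Z_{\BC^2}(x)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $k\geq1$. By Lemma~\ref{GWlocal} and Proposition~\ref{local}, the class $z$ is given on all families by one expression $\sum_\pi\Delta_{\pi*}w_\pi$. Apply this to the finite-dimensional approximations of the Borel construction of $S$, which are families over products of projective spaces. The same expression then computes $z(S)$ in $H_A^*(S^m\times\Mbar)$. By the projection formula, the Gromov--Witten class in (i) equals
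\begin{equation}\label{expansion}
\int_{S^m}z(S)\cdot(\gamma_1\boxtimes\dots\boxtimes\gamma_m)
=\sum_\pi\int_{S^\pi}w_\pi\cdot\Delta_\pi^*(\gamma_1\boxtimes\dots\boxtimes\gamma_m).
\end{equation}
This proves (i) for $k\geq1$. For $k=0$, the class is the pushforward of $\psi_1\GW(1)_{g,d}/(2g-2)$ from $\Mbar_{g,1}$, so this case follows too.

Now let $rS$ be the disjoint union of $r$ copies of $S$, with the same classes on each copy. Its Hilbert scheme is a disjoint union of products $\prod_i\Hilb_{n_i}(S)$, on which $v_n$ restricts to $v_{n_1}\boxtimes\dots\boxtimes v_{n_r}$. By (G2),
\[
Z_{rS}=Z_S^{\,r}=\exp(r\log Z_S).
\]
On the other hand, replacing $S$ by $rS$ multiplies the term of \eqref{expansion} indexed by $\pi$ by $r^{|\pi|}$. Each coefficient of $Z_{rS}$ is thus a polynomial in $r$. Comparing linear terms, we see that $\log Z_S$ collects the terms in which $\pi$ has a single block. Their sum has the form $\int_S\Phi$ with $\Phi$ independent of $S$. Taking $S=\BC^2$ identifies $\Phi$.
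\end{proof}

\section{Genus 1 invariants}\label{sec:g1}

From now on $g=k=1$. Let $\epsilon^2=0$, and take
\begin{equation}\label{special}
\gamma_1=Q,\qquad\gamma_2=-\tfrac12\epsilon Q^2,\qquad\gamma_i=0\quad(i>2).
\end{equation}
The divisor of nonreduced subschemes is cut out by the discriminant of the algebra $\cO^{[n]}$, so it has class $-2D$, see \cite{L}. Therefore $v_n(\gamma)=Q^n(1+\epsilon D)$, and
\[
Z_S=\sum_{n,d\geq0}q^dQ^n\,\GW(1+\epsilon D)_{1,d}^{\Hilb_n(S)}.
\]
The coefficient of $\epsilon\lambda$ in $Z_S$ is $24F$. By Theorem~\ref{univ},
\begin{equation}\label{logZ}
\log Z_S=\int_S\varphi,\qquad\varphi=\sum_{n\geq1}\varphi_nQ^n=t_1t_2\log Z_{\BC^2}.
\end{equation}
The coefficients of $\varphi$ in $Q$ and $q$ are polynomials in $c_1=t_1+t_2$, $c_2=t_1t_2$, $\lambda$ and $\epsilon$. Under $\int_S$, the variables $t_1,t_2$ stand for the Chern roots of $S$.

The moduli spaces have virtual dimension 1, so $\GW(1)$ and $\GW(D)$ have complex degrees 0 and 1. If we give $\epsilon$ degree $-1$, then $\varphi$ is homogeneous of degree 2.

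\subsection{A relation from a curve of genus 2}
In this subsection $S=C\times\BC$, where $C$ is a smooth projective curve of genus 2 and $\BC^*$ acts on the second factor with weight $t$. Put $K=c_1(\omega_C)$. Let $\BP^1$ be the space of lines in $H^0(\omega_C)$, and let $h\colon C\to\BP^1$ send a point to the line of forms vanishing there. Then $h^*\cO(1)=\omega_C$. Denote by $H$ the pullback of the hyperplane class along
\begin{equation}\label{toPn}
\Hilb_n(S)\longrightarrow\Sym_n(C)\xrightarrow{\ h\ }\Sym_n(\BP^1)=\BP^n.
\end{equation}

\begin{lem}\label{relation}
On $\M=\Mbar_{1,1}(\Hilb_n(S),d)$ we have $(\ev^*H-n\lambda)\cap[\M]^\vir=0$.
\end{lem}

\begin{proof}
Let $\M'\to\M$ be the complement of the zero section in the rank 2 bundle $H^0(\omega_C)\otimes\BE$. The Euler class of this bundle is $\lambda^2=0$, so pullback to $\M'$ is injective on equivariant Chow groups. It is enough to prove the relation on $\M'$, whose obstruction sheaf and virtual class are pulled back from $\M$.

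A point of $\M'$ is a stable map $f\colon E\to\Hilb_n(S)$ with a nonzero tensor $\theta\otimes\eta\in H^0(\omega_C)\otimes H^0(\omega_E)$. The form $\sum_i\mathrm{pr}_i^*\theta$ on $C^n$ descends to the smooth variety $\Sym_n(C)$. Let $\theta_n$ be its pullback to $\Hilb_n(S)$. The composite
\[
\sigma\colon H^1(E,f^*T_{\Hilb_n(S)})\xrightarrow{\ \theta_n\ }H^1(E,\cO_E)\xrightarrow{\ \eta\ }\BC
\]
is defined in families and is $\BC^*$-invariant. The map from the universal curve to $\Sym_n(C)$ factors through $\M'$, so $\theta_n$ pulls back to zero as a relative 1-form. Hence $\sigma$ kills the image of the deformations of the pointed curve $E$, and it defines a cosection of the obstruction sheaf.

The curve $f(E)$ lies over a single divisor $\delta\in\Sym_n(C)$. Suppose that $\theta$ is nonzero at some point $x$ of $\delta$, and choose an analytic coordinate $y$ near $x$ with $\theta=dy$. Given a subscheme $\xi\in f(E)$, translate the part of $\xi$ lying over $x$ in the coordinate $y$, and keep the rest fixed. On the resulting tangent vector, $\theta_n$ takes the value $\mathrm{mult}_x\delta\neq0$. So $\theta_n\colon f^*T_{\Hilb_n(S)}\to\cO_E$ is surjective. Since $E$ is a curve, $\sigma$ is surjective as well.

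By (G4), $[\M']^\vir$ is supported on the reduced locus where $\theta$ vanishes at every point of $\delta$. There $h_*\delta=n[\theta]$, so the map to $\BP^n$ is the map $[\theta]$ to $\BP^1$ followed by an embedding of degree $n$. The tensor $\theta\otimes\eta$ trivializes $[\theta]^*\cO(-1)\otimes\BE$. Thus $\ev^*H=n\lambda$ on this locus.
\end{proof}

\begin{lem}\label{divisible}
The series $\varphi$ is divisible by $c_2-\lambda c_1=(t_1-\lambda)(t_2-\lambda)$.
\end{lem}

\begin{proof}
By \eqref{toPn}, the pullback of $H$ to $\Gamma_\mu$ is $\sum_i\mu_i\,\mathrm{pr}_i^*K$. So replacing $Q$ by $Qe^K$ in \eqref{special} multiplies $v_n(\gamma)$ by $e^H$. By Lemma~\ref{relation}, this has the same effect on $Z_S$ as replacing $Q$ by $Qe^\lambda$. Taking logarithms with Theorem~\ref{univ}, we get
\[
\int_Se^{nK}\varphi_n=e^{n\lambda}\int_S\varphi_n.
\]
Since $K^2=\lambda^2=0$, this says that $\int_S(K-\lambda)\varphi_n=0$ for all $n\geq 1$.

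View $\varphi$ as a function of $(t_1,t_2)$. The Chern roots of $S$ are $-K$ and $t$, and $\int_CK=2$. Hence
\begin{align*}
0&=\frac1t\int_C(K-\lambda)\big(\varphi(0,t)-K\,\partial_1\varphi(0,t)\big)\\
&=\frac2t\big(\varphi(0,t)+\lambda\,\partial_1\varphi(0,t)\big)=\frac2t\,\varphi(\lambda,t).
\end{align*}
Now write $\varphi$ in the variables $c_1$ and $c_2-\lambda c_1$. The substitution $(t_1,t_2)=(\lambda,t)$ sends the first to the free variable $t+\lambda$ and the second to $0$. The claim follows.
\end{proof}

\subsection{Evaluating the exponential formula}

\begin{prop}\label{phi}
We have $\varphi=(c_2-\lambda c_1)\big(\log P+\epsilon\,c_1\,T/P\big)$.
\end{prop}

\begin{proof}
By Lemma~\ref{divisible} and homogeneity,
\[
\varphi=(c_2-\lambda c_1)(\alpha_0+\alpha_1\,\epsilon c_1+\alpha_2\,\epsilon\lambda),\qquad\alpha_i\in\BQ[\![Q,q]\!].
\]

Let $S$ be a projective K3 surface, so that $\Hilb_n(S)$ is holomorphic symplectic \cite{Be}. Then $\GW(D)_{1,d}=0$ for $d>0$ by (G4). By (G3),
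\[
\GW(D)_{1,0}=-\lambda\int_{\Hilb_n(S)}D\cdot c_{2n-1}(\Hilb_n(S)),
\]
and this vanishes because the odd Chern classes of a symplectic bundle do. So $Z_S$ does not involve $\epsilon$. As $\log Z_S=24(\alpha_0+\alpha_2\,\epsilon\lambda)$, we find $\alpha_2=0$.

Next let $S=\BC^2$, and work modulo $\lambda$. The cohomology of $\Hilb_n(\BC^2)$ is even and has a basis indexed by the partitions of $n$. So (G3) gives $Z_{\BC^2}\equiv P+\epsilon c_1T$. By \eqref{logZ},
\[
\alpha_0+\alpha_1\,\epsilon c_1=\log(P+\epsilon c_1T)=\log P+\epsilon c_1T/P.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{genus1}]
Let $S$ be arbitrary and write $c_i=c_i(S)$. By \eqref{logZ} and Proposition~\ref{phi},
\[
Z_S=P^{\int_Sc_2}\Big(1-\lambda\log P\int_Sc_1\Big)\Big(1+\epsilon\,\frac TP\Big(\int_Sc_1c_2-\lambda\int_Sc_1^2\Big)\Big).
\]
The coefficient of $\epsilon\lambda$ is
\[
24F=-P^{\int_Sc_2-1}\,T\cdot\Big(\int_Sc_1^2+\int_Sc_1c_2\cdot\int_Sc_1\cdot\log P\Big).\qedhere
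\]
\end{proof}

\end{document}
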